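\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Spin}{\mathrm{Spin}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\title{A free action of $S_3 \times S_3$ on $S^3 \times S^3$\\ by cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that $S_3\times S_3$ acts freely and smoothly on
$S^3\times S^3$. Three copies of $S^1\times D^2\times S^3$ are cut out of a
linear action and replaced by pieces on which the action is free. No Swan
complexes, projective class groups or surgery obstruction groups are needed.
\end{abstract}

By a theorem of J. Milnor \cite{Milnor}, the symmetric group $S_3$ acts freely
on no sphere, because its involutions are not central. G. Lewis \cite{Lewis}
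proposed a similar restriction for $S^n\times S^n$, which would have excluded
$S_3\times S_3$. However, E. Stein \cite{Stein} found free piecewise linear
actions of this and other products of dihedral groups on products of spheres,
many of them smoothable (see the account in \cite{Hambleton}). J. F. Davis
\cite{Davis} proved that $S_3\times S_3$ acts freely and smoothly on
$S^3\times S^3$, and I. Hambleton \cite{Hambleton} showed that any product of
two periodic groups acts in this way on some $S^n\times S^n$. Davis and
Hambleton start from a product of Swan complexes and evaluate a surgery
obstruction, using induction theory, product formulas and the $L$-theory of
group rings.

We will prove Davis' theorem by altering a linear action. The only surgeries
are on circles in a 4-manifold and on 2-spheres in a 5-manifold, where general
position supplies the embeddings. Apart from basic algebraic and differential
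topology, we use three classical facts.
\begin{enumerate}
\item[(a)] $\Omega_i^{\Spin}=\Z,\Z_2,\Z_2,0$ for $i=0,1,2,3$, and
$\Omega_2^{\Spin}$ is detected by the Arf invariant (see \cite{Kirby}).
\item[(b)] A Seifert surface of a knot in $S^3$, with the induced spin
structure, has Arf invariant 1 if and only if the Alexander polynomial satisfies
$\Delta(-1)\equiv\pm3 \pmod 8$ \cite{Levine}.
\item[(c)] A closed, smooth, 2-connected 6-manifold is diffeomorphic to $S^6$
or to a connected sum of copies of $S^3\times S^3$ (\cite{Smale}; see also
\cite{Wall}).
\end{enumerate}

Several of the ideas have precedents, although we do not rely on the results.
Hambleton and \"O. \"Unl\"u \cite{HU} obtained free actions on $S^5\times S^5$
by cutting and pasting linear ones. T. Petrie \cite{Petrie} used free
metacyclic actions on Brieskorn manifolds as a starting point for surgery. Our
proposition is a spin version of one case of the surgery equivalence of colored
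knots, studied by D. Moskovich \cite{Moskovich} and, through bordism, by R. A.
Litherland and S. D. Wallace \cite{LW}. Our lemma is a smooth, five-dimensional
counterpart of the dihedral actions, free off a subsphere, which Hambleton and
E. K. Pedersen \cite[Theorem 7.11]{HP} obtained by bounded surgery.

All manifolds and actions below are smooth. Let $\epsilon:S_3\to\{\pm1\}$ be
the sign, and let $S_3=\langle r,s\rangle$ act on $S^3\subset\C^2$ by
$$r(x_1,x_2)=(\omega x_1,\bar\omega x_2),\qquad s(x_1,x_2)=(x_2,x_1),\qquad
\omega=e^{2\pi i/3}.$$
The subgroup $\Z_3=\langle r\rangle$ acts freely, and the three involutions fix
three disjoint circles. The same formulas, with $w$ left fixed, define the
\emph{standard} action of $S_3$ on the Brieskorn manifold
$$Y=\{(x_1,x_2,w)\in S^3\times\C \;:\; w^2=x_1^3+x_2^3\}.$$
It commutes with the circle action
$\zeta\cdot(x_1,x_2,w)=(\zeta^2x_1,\zeta^2x_2,\zeta^3w)$. The projection
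$Y\to S^3$ is an equivariant double branched cover, and we orient $Y$ so that
its degree is 2. The covering involution is $-1\in S^1$, which is homotopic to
the identity. Hence $H_*(Y;\Q)\cong H_*(S^3;\Q)$, so $Y$ is connected and
$H_1Y$ is finite.

There is also a \emph{twisted} action $g*y=\epsilon(g)\cdot gy$ of $S_3$ on
$Y$, and this one is free. Indeed $s*(x_1,x_2,w)=(x_2,x_1,-w)$, and a fixed
point would have $x_1=x_2$ and $2x_1^3=w^2=0$. We will pass from $S^3$ to the
standard action on $Y$ by a cobordism, and from there to the twisted action by
means of the circle action.

\begin{proposition}
There is a compact, simply connected, spin 4-manifold $C$ with an action of
$S_3$ such that $\partial C=S^3\sqcup Y$ with the standard actions, $\Z_3$ acts
freely on $C$, and $H_2C$ is a free $\Z[S_3]$-module.
\end{proposition}

\begin{proof}
The invariants $u=x_1x_2$ and $v=x_1^3+x_2^3$ identify $\C^2/S_3$ with $\C^2$,
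with branch curve $v^2=4u^3$. Likewise $u$ and $w$ identify the quotient of the
surface $w^2=x_1^3+x_2^3$ with $\C^2$, with branch curve $w^4=4u^3$. Passing to
links, we see that $S^3/S_3$ and $Y/S_3$ are 3-spheres, and that the branch sets
are torus knots of types $(2,3)$ and $(4,3)$. Call their exteriors $E_1$ and
$E_2$. Put
$$\Gamma=\{(g,n)\in S_3\times\Z \;:\; \epsilon(g)=(-1)^n\}\cong\Z_3\rtimes\Z.$$
The monodromy of the cover and the linking number define a surjection
$\pi_1E_i\to\Gamma$ taking a meridian to $(s,1)$. The longitude goes to an
element of $\Z_3\times 0$ which commutes with $(s,1)$, hence to the identity.

Glue $E_1$ to $E_2$ along their boundaries, preserving the meridian and
reversing the longitude. This gives a closed oriented 3-manifold $Q$ with a map
to $B\Gamma$. Since the longitudes lift to parallels of the fixed circles, the
gluing is induced by an equivariant, orientation-reversing diffeomorphism
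between tubular neighborhoods of the three fixed circles in $S^3$ and in $Y$. We
denote both neighborhoods by $N$.

Give $Q$ a spin structure. We claim that $[Q]=0$ in
$\Omega_3^{\Spin}(B\Gamma)$. The fibration $B\Z_3\to B\Gamma\to S^1$ has a Wang
exact sequence
$$\Omega_3^{\Spin}(B\Z_3)\xrightarrow{\ j\ }\Omega_3^{\Spin}(B\Gamma)
\xrightarrow{\ \partial\ }\Omega_2^{\Spin}(B\Z_3).$$
By (a) and the Atiyah--Hirzebruch spectral sequence, the left group is
$H_3(B\Z_3)=\Z_3$ and the right group is $\Omega_2^{\Spin}=\Z_2$. The class
$\partial[Q]$ is represented by the union of Seifert surfaces of the two knots.
Each has the spin structure in (b), because $H^1(E_i;\Z_2)$ restricts to zero on
it. The Alexander polynomials $t^2-t+1$ and $t^6-t^5+t^3-t+1$ both take the
value 3 at $-1$. So $\partial[Q]=1+1=0$, and $[Q]$ lies in the image of $j$.

A closed oriented 3-manifold $P$ with a free $\Z_3$-action defines a class
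$\langle P\rangle\in H_3(B\Z_3)$. Applying this to $S_3$-covers gives a
homomorphism $\tau:\Omega_3^{\Spin}(B\Gamma)\to H_3(B\Z_3)$. Conjugation by $s$
acts trivially on $H_3(B\Z_3)$, so $\tau j$ is multiplication by 2, and $\tau$
is injective on the image of $j$. The $S_3$-cover of $Q$ is obtained from
$S^3\sqcup Y$ by removing the two oppositely oriented copies of $N$ and gluing.
Since $Y\to S^3$ is equivariant of degree 2,
$$\tau[Q]=\langle S^3\rangle+\langle Y\rangle=3\langle S^3\rangle=0.$$
This proves the claim.

Thus $Q$ bounds a connected spin 4-manifold $W$ over $B\Gamma$. View $W$ as a
cobordism from $E_1$ to $E_2$ which is a product along the boundary, built from
handles of index 1, 2 and 3. We trade the 1-handles for 2-handles in the usual
way. The union of $E_1\times I$ and the 1-handles is a boundary connected sum of
$E_1\times I$ with copies of $S^1\times D^3$. As $\pi_1E_1\to\Gamma$ is onto,
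the summands can be chosen so that their core circles are trivial in $\Gamma$.
Do surgery on these circles, using the framings for which the spin structure
extends. The map to $B\Gamma$ also extends, and each summand becomes
$D^2\times S^2$, which contributes a 2-handle. Treat the 3-handles in the same
way, as 1-handles on $E_2\times I$. We may therefore assume that $W$ has only
2-handles.

Let $\widetilde W$ be the $S_3$-cover of $W$ and put
$C=\widetilde W\cup(N\times I)$. Then $\partial C=S^3\sqcup Y$, and $C$ is
obtained from $S^3\times I$ by attaching free orbits of 2-handles. So $C$ is
simply connected, $\Z_3$ acts freely, and $H_2C$ is free over $\Z[S_3]$.

Finally, the obstruction to extending the spin structure of $\widetilde W$ over
$C$ lies in $H^2(C,\widetilde W;\Z_2)=(\Z_2)^3$, with one coordinate for the
meridian disk of each component of $N$. By symmetry it is $(0,0,0)$ or
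$(1,1,1)$. In the second case, change the spin structure by the class
$$\pi_1\widetilde W\to\ker(\Gamma\to S_3)=2\Z\to2\Z/4\Z.$$
This class is nonzero on all three meridians, so the new structure extends.
\end{proof}

Next we build the piece which will be pasted into the linear action.

\begin{lemma}
There is a compact, simply connected 5-manifold $Z$ with $H_2Z=0$ and with a
free action of $S_3$, whose boundary is $S^3\times\partial D^2$ with the action
$g(q,\beta)=(gq,\epsilon(g)\beta)$.
\end{lemma}

\begin{proof}
Let $S_3$ act on the unit disk $D^2\subset\C$ through multiplication by
$\epsilon$. The diagonal action on $C\times\partial D^2$ is free, since $\Z_3$
acts freely on the first factor and the involutions act freely on the second.
The diagonal action on $Y\times D^2$ is free if we use the twisted action on
$Y$. Attach $C\times\partial D^2$ to $Y\times D^2$ by the diffeomorphism
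$$\phi(y,\beta)=(\beta\cdot y,\beta)$$
of $Y\times\partial D^2$. It is equivariant, because
$\phi(gy,\epsilon(g)\beta)=(g*(\beta\cdot y),\epsilon(g)\beta)$. We obtain a
free $S_3$-manifold $X$ with the required boundary.

The boundary of a disk $\{y\}\times D^2$ generates
$\pi_1(C\times\partial D^2)=\Z$, so $X$ is simply connected by van Kampen's
theorem. By excision $H_k(X,C\times\partial D^2)\cong H_{k-2}Y$, which gives an
exact sequence
$$H_1Y\to H_2(C\times\partial D^2)\to H_2X\to H_0Y
\xrightarrow{\ \cong\ }H_1(C\times\partial D^2).$$
The first group is finite and the second is $H_2C$, which is torsion-free.
Hence $H_2X\cong H_2C$ is a free $\Z[S_3]$-module.

Represent a basis of this module by 2-spheres in the interior of
$C\times\partial D^2$. By general position in the five-dimensional orbit space,
we may assume that these spheres and all their translates are disjointly
embedded. Their normal bundles are trivial, since $C$ is spin. Let $Z$ be the
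result of equivariant surgery on them. The action on $Z$ is free.

Let $X_0$ be the complement in $X$ of open tubular neighborhoods of the spheres.
It is simply connected, since they have codimension 3. The spheres form a
$\Z$-basis of $H_2X$, and
$$H_3X\to H_3(X,\partial X)\cong\operatorname{Hom}(H_2X,\Z)$$
is onto because $H_2(\partial X)=0$. Hence the map $H_3X\to H_3(X,X_0)$, which
records intersection numbers with the spheres, is onto. As $H_2(X,X_0)=0$, it
follows that $H_2X_0\cong H_2X$, so $H_2X_0$ is generated by parallel copies of
the spheres. Now $Z$ is obtained from $X_0$ by attaching 3-cells along these
copies, and then 5-cells. Therefore $\pi_1Z=1$ and $H_2Z=0$.
\end{proof}

\begin{theorem}
There is a free, smooth action of $G=S_3\times S_3$ on $S^3\times S^3$.
\end{theorem}

\begin{proof}
Start with the linear action
$$(g,h)(p,q)=\bigl(\epsilon(gh)\,gp,\ \epsilon(gh)\,hq\bigr)$$
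on $S^3\times S^3\subset\C^2\times\C^2$. For small $\delta>0$, let
$U\subset S^3$ be the solid torus $|x_1-x_2|\le\delta$ around the fixed circle
of $s$. Let $A$ be the closure of the complement of the three disjoint solid
tori $U$, $rU$, $r^2U$. Then $A\times S^3$ is invariant, and $G$ acts freely on
it. For suppose that $(g,h)$ fixes $(p,q)$ with $p\in A$. If $\epsilon(gh)=-1$,
then one of $g$ and $h$ lies in $\Z_3$ and has the eigenvalue $-1$, which is
impossible. So $\epsilon(gh)=1$, $gp=p$ and $hq=q$. Since $p\in A$ we get $g=1$,
hence $h\in\Z_3$, and hence $h=1$.

The rest of $S^3\times S^3$ is $G\times_H(U\times S^3)$, where
$H=\langle s\rangle\times S_3$. The group $H$ is the direct product of the
subgroup $\Z_2$ generated by $(s,1)$ and the subgroup
$$H_0=\{(g,h)\in H \;:\; \epsilon(gh)=1\},$$
which we identify with $S_3$ by $(g,h)\mapsto h$. For $p=(x_1,x_2)\in U$ and
$q\in S^3$, introduce the coordinates
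$$\alpha=\frac{x_1+x_2}{|x_1+x_2|}\in S^1,\qquad q'=\alpha q\in S^3,\qquad
\beta=\frac{x_1-x_2}{\delta}\in D^2.$$
In these coordinates $(s,1)$ and $(g,h)\in H_0$ act by
$$(s,1)(\alpha,q',\beta)=(-\alpha,q',\beta),\qquad
(g,h)(\alpha,q',\beta)=(\alpha,hq',\epsilon(h)\beta).$$
So $U\times S^3$ is the product of the antipodal $\Z_2$-manifold $S^1$ and an
$S_3$-manifold $S^3\times D^2$ whose boundary is that of the manifold $Z$ in
the lemma. Replace $S^3\times D^2$ by $Z$. The product action of
$H=\Z_2\times S_3$ on $S^1\times Z$ is free, so $G$ acts freely and smoothly on
the closed 6-manifold
$$M=(A\times S^3)\ \cup\ G\times_H(S^1\times Z).$$

It remains to identify $M$. Extend the projection $\partial Z\to\partial D^2$ to
a map $Z\to D^2$. Using this on each of the three copies of $S^1\times Z$,
extend the projection $A\times S^3\to A$ to a map $M\to S^3$. Its restrictions
$$A\times S^3\to A,\qquad S^1\times Z\to S^1\times D^2,\qquad
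S^1\times\partial Z\to S^1\times\partial D^2$$
induce isomorphisms on $\pi_1$ and on $H_i$ for $i\le2$. By van Kampen's
theorem, the Mayer--Vietoris sequence and the five lemma, so does $M\to S^3$.
Thus $M$ is 2-connected. The pieces of $M$ and their intersections all have a
factor $S^1$ or $S^3$, so $\chi(M)=0$, and $H_3M$ has rank 2. By (c), $M$ is
diffeomorphic to $S^3\times S^3$.
\end{proof}

\end{document}
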